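\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage{hyperref}

\title{Moore flows and multipointed $d$-spaces beyond the q-model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\PFlow}{\mathcal{P}\mathbf{Flow}}
\newcommand{\PdTop}{\mathcal{P}\mathbf{dTop}}
\newcommand{\moore}{\mathbb{M}}
\newcommand{\RM}{\mathbb{M}^{\mathcal{P}}}
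\newcommand{\LM}{\mathbb{M}_!^{\mathcal{P}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ot}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\ul}{\underline}
\newcommand{\oi}{\mathopen]0,1\mathclose[}
\newcommand{\pos}{\mathopen]0,\infty\mathclose[}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \underline{\textit{#1}}.}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\past}{past}
\DeclareMathOperator{\fut}{fut}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\fac}{fac}

\begin{document}

\begin{abstract}
Gaucher proved that Moore flows and multipointed $d$-spaces have Quillen equivalent q-model structures, with a unit and a counit which are invertible on q-cofibrant objects. We determine exactly what becomes of this theorem for the h-model and m-model structures, and for every reparametrization category of intervals. The Quillen equivalence and the statement about the counit always hold. The unit is invertible on all cofibrant objects if and only if the reparametrizations form a groupoid and, in the h and m cases, one works with $\Delta$-Hausdorff spaces. The proofs replace cellular induction by a space of labelled configurations, which gives an explicit inverse up to homotopy of the right adjoint.
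\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Multipointed $d$-spaces are a geometric model of concurrency: they are topological spaces with distinguished states and distinguished execution paths. If one forgets the underlying space, but remembers how the execution paths are composed and reparametrized, one obtains a \textit{Moore flow}. This operation is the right adjoint of an adjunction
\[
\LM:\PFlow\rightleftarrows\PdTop:\RM .
\]
It depends on a category $\cP$ of allowed reparametrizations. The usual choices are the category $\cG$ of increasing homeomorphisms between intervals and the category $\cM$ of nondecreasing surjections. The main theorem of \cite{Moore2} says that, for $\cP=\cG$, this adjunction is a Quillen equivalence of the q-model structures, and that its unit and its counit are isomorphisms on q-cofibrant objects.

Both categories also have an m-model structure and an h-model structure \cite{QHM,Regular,Directed}. In the h-model structures, the spaces of execution paths are compared up to homotopy equivalence instead of weak homotopy equivalence. Every q-cofibrant object is m-cofibrant, and every m-cofibrant object is h-cofibrant. These larger classes occur in practice: the natural realizations of precubical sets as Moore flows are m-cofibrant \cite{Regular,Directed}. The proof in \cite{Moore2} proceeds one globular cell at a time and uses the compactness of the cells, so it does not apply to them.

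We decide each of the three assertions of Gaucher's theorem for the three model structures. We allow any \textit{interval reparametrization category} (Definition~\ref{def-P}), that is, any reparametrization subcategory of $\cM$ containing the linear rescalings. As in \cite{Moore2}, $\Top$ is either the category of $\Delta$-generated spaces or that of $\Delta$-Hausdorff $\Delta$-generated spaces.

\begin{thm}\label{main}
(Theorems~\ref{counit}, \ref{quillen}, \ref{unit}, \ref{cex1} and~\ref{cex2}) Let $\cP$ be an interval reparametrization category and let $r\in\{q,m,h\}$.
\begin{enumerate}[leftmargin=*]
\item The adjunction $\LM\dashv\RM$ is a Quillen equivalence between the r-model structures.
\item Its counit is an isomorphism on every r-cofibrant multipointed $d$-space.
\item Its unit is an isomorphism on every r-cofibrant Moore flow if and only if both of the following conditions hold:
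\begin{enumerate}
\item $\cP$ is a groupoid;
\item $r=q$, or $\Top$ is the category of $\Delta$-Hausdorff $\Delta$-generated spaces.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus, for $\cG$ and for $\Delta$-Hausdorff spaces, the whole theorem of \cite{Moore2} is true with h in place of q, and the two categories of h-cofibrant objects are equivalent (Corollary~\ref{equiv-cof}). Neither hypothesis can be dropped. Assertion~(1) rests on the following result, which has no cofibrancy hypothesis.

\begin{thm}\label{main2}
(Theorem~\ref{bar}) There is an explicit functor $\B:\PFlow\to\PdTop$ and a natural map $\RM\B X\to X$ which is a weak equivalence of the h-model structure for every Moore flow $X$.
\end{thm}

The closest earlier work, after \cite{Moore2}, is \cite{Moore3}, which treats the q-model structures for $\cP=\cM$. For $\cG$ and $\cM$, the m case of Theorem~\ref{main}(1) follows formally from the q case, as noted in \cite{Directed}; the h case does not. The main theorem of \cite{Moore3} also asserts that the unit is an isomorphism on q-cofibrant $\cM$-flows. Theorem~\ref{cex1} shows that this assertion is incorrect: it fails as soon as a globe is attached along a path with a stop interval, as in the example given there. The Quillen equivalence stated in \cite{Moore3} is nevertheless true, by Theorem~\ref{main}(1), whose proof does not use that paper.

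Several ingredients have known ancestors. The underlying set of $\B X$ is the description of a classifying space by labelled points of an interval \cite{Milgram,McCord,Segal}, and the use of monotone paths in its simplices goes back to Adams \cite{Adams}. The naturalization of Section~\ref{sec-unit} is modelled on those of Raussen \cite{Raussen} and Gaucher \cite{Moore3}; the idea of obtaining a normalization from a map to a ``clock'' appears in \cite{Clock}. Lemma~\ref{nu} and the extraction of subsequences in Section~\ref{sec-unit} play the roles of \cite[Theorems~5.18 and~6.11]{Moore2}.

\subsection*{Outline of the paper}

\begin{itemize}[leftmargin=*]
\item Section~\ref{sec-reminder} sets up the two categories, the adjunction and the model structures.
\item Section~\ref{sec-counit} shows that the adjunction is idempotent, which settles the counit.
\item Section~\ref{sec-conf} constructs $\B X$. Its key point is Lemma~\ref{flux}: the composite of the labels which have crossed a given position depends continuously on the execution path.
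\item Section~\ref{sec-quillen} deduces the Quillen equivalences.
\item Section~\ref{sec-fact} proves, from the lifting property alone, that suitable h-cofibrant flows have unique factorizations and a sequentially proper composition law.
\item Section~\ref{sec-unit} uses these two properties to prove that the unit is an isomorphism under conditions (a) and (b).
\item Section~\ref{sec-cex} shows that these conditions are necessary.
\item Appendix~\ref{sec-seq} contains two lemmas about sequences.
\end{itemize}

\subsection*{Prerequisites}

We refer to \cite{AR} for locally presentable categories and to \cite{Hovey} for model categories. The following facts about $\Top$ can be found in \cite[Section~2]{Moore2} and \cite[Section~2 and Appendix~B]{LP}.
\begin{itemize}[leftmargin=*]
\item $\Top$ is locally presentable and cartesian closed. Products, subsets and the mapping spaces $\TOP(U,V)$ carry the $\Delta$-kelleyfication of the product, relative and compact-open topologies. The product with $[0,1]$ is the ordinary one.
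\item Open subsets and quotients of $\Delta$-generated spaces are $\Delta$-generated. Every $\Delta$-generated space is a quotient of a sum of copies of $[0,1]$, and so is sequential. A pushout along a closed inclusion has the final topology.
\item A $\Delta$-generated space is $\Delta$-Hausdorff if and only if it has unique sequential limits \cite[Proposition~B.17]{LP}. Every q-cofibrant space is $\Delta$-Hausdorff.
\item $\Top$ has three accessible model structures in which all objects are fibrant: the q-model structure (weak homotopy equivalences, Serre fibrations), the m-model structure (weak homotopy equivalences, Hurewicz fibrations) and the h-model structure (homotopy equivalences, Hurewicz fibrations).
\end{itemize}
The words ``after extraction'' mean ``after passing to a subsequence''. We often use the fact that a sequence converges to $u$ if each of its subsequences converges to $u$ after extraction.

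\section{Multipointed \texorpdfstring{$d$}{d}-spaces and Moore flows}\label{sec-reminder}

The objects of $\cM$ are the real numbers $\ell>0$, and $\cM(\ell,\ell')$ is the set of nondecreasing surjections $[0,\ell]\to[0,\ell']$. For $\phi_i\in\cM(\ell_i,\ell'_i)$, the map $\phi_1\ot\phi_2\in\cM(\ell_1+\ell_2,\ell'_1+\ell'_2)$ is $\phi_1(t)$ for $t\leq\ell_1$ and $\ell'_1+\phi_2(t-\ell_1)$ for $t\geq\ell_1$. We write $\mu_\ell\in\cM(\ell,1)$ for the map $t\mapsto t/\ell$.

\begin{defn}\label{def-P}
An \textit{interval reparametrization category} is a subcategory $\cP\subset\cM$ which contains $\mu_\ell$ and $\mu_\ell^{-1}$ for all $\ell>0$, which is closed under $\ot$, and in which every $\phi\in\cP(\ell,\ell'_1+\ell'_2)$ can be written $\phi_1\ot\phi_2$ with $\phi_i\in\cP(\ell_i,\ell'_i)$. The set $\cP(\ell,\ell')$ is topologized as a subset of $\TOP([0,\ell],[0,\ell'])$.
\end{defn}

Such a category contains all increasing piecewise linear homeomorphisms. The category $\cG$, and its subcategories of piecewise linear and of bi-Lipschitz homeomorphisms, are examples which are groupoids. The category $\cM$, and the category of Lipschitz increasing homeomorphisms, are examples which are not. We fix $\cP$ from now on.

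The space $\cP(1,1)$ contracts onto the identity by the Alexander trick: at time $s\in\oi$, replace $v$ by $(\mu_s^{-1}v\mu_s)\ot\id_{1-s}$, which is at distance at most $s$ from the identity. Hence $\cP$ is a reparametrization category in the sense of \cite[Definition~4.3]{Moore1}.

\begin{defn}
A \textit{multipointed $d$-space} $Y$ consists of a space $|Y|$ of $\Top$, a subset $Y^0$ of \textit{states}, and a set of continuous maps $[0,1]\to|Y|$ with endpoints in $Y^0$, the \textit{execution paths}. This set must be closed under precomposition by $\cP(1,1)$ and under the normalized composition $(\gamma*\gamma')\mu_2^{-1}$, where $*$ is the Moore composition. The maps of $\PdTop$ are the continuous maps preserving states and execution paths.
\end{defn}

We write $\P^\ell_{\alpha,\beta}Y\subset\TOP([0,\ell],|Y|)$ for the space of the maps $\gamma\mu_\ell$, where $\gamma$ is an execution path from $\alpha$ to $\beta$.

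\begin{defn}[{\cite[Section~6]{Moore1}}]
A \textit{Moore flow} $X$ consists of a set $X^0$ of states, spaces $\P^\ell_{\alpha,\beta}X$ of execution paths of length $\ell$ from $\alpha$ to $\beta$, continuous functorial actions $\P^{\ell'}_{\alpha,\beta}X\times\cP(\ell,\ell')\to\P^\ell_{\alpha,\beta}X$ written $(x,\phi)\mapsto x\phi$, and continuous associative composition maps $*:\P^\ell_{\alpha,\beta}X\times\P^{\ell'}_{\beta,\delta}X\to\P^{\ell+\ell'}_{\alpha,\delta}X$, such that
\[
(x\phi)*(y\psi)=(x*y)(\phi\ot\psi).
\]
Moore flows and the maps preserving this structure form the category $\PFlow$.
\end{defn}

Omitting the subscripts $\alpha,\beta$ means taking the topological sum over all pairs of states. The action of $\mu_\ell$ identifies $\P^1X$ with $\P^\ell X$, so continuity can always be checked in length $1$.

A \textit{flow} $T$ is a small semicategory enriched over $\Top$, with set of objects $T^0$ and spaces of morphisms $\P_{\alpha,\beta}T$. It defines a Moore flow $\moore T$, with $\P^\ell_{\alpha,\beta}\moore T=\P_{\alpha,\beta}T$ and trivial actions.

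For a multipointed $d$-space $Y$, the spaces $\P^\ell_{\alpha,\beta}Y$, with precomposition and Moore composition, form a Moore flow $\RM Y$. By cartesian closedness, a map $X\to\RM Y$ is the same thing as a continuous map
\[
f:X^0\sqcup\coprod_{\ell>0}\P^\ell X\times[0,\ell]\longrightarrow|Y|
\]
which sends $X^0$ into $Y^0$, for which every $f(x,-)$ belongs to some $\P^\ell Y$, and which satisfies
\begin{gather*}
f(x,0)=f(\alpha),\quad f(x,\ell)=f(\beta)\qquad(x\in\P^\ell_{\alpha,\beta}X),\\
f(x\phi,t)=f(x,\phi(t)),\qquad f(x*y,-)=f(x,-)*f(y,-).
\end{gather*}
So $\RM$ has a left adjoint $\LM$, described as follows. The space $|\LM X|$ is the coequalizer in $\Top$ imposing these equalities. The states are the images of the elements of $X^0$. The execution paths are generated, under the two operations, by the images of the elements of $\P^1X$. We denote the unit by $\eta$ and the counit by $\varepsilon$.

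For a Moore flow $X$, let $X^I$ have the same states as $X$, with $\P^\ell_{\alpha,\beta}X^I=\TOP([0,1],\P^\ell_{\alpha,\beta}X)$. For a multipointed $d$-space $Y$, let $Y^I$ have underlying space $\TOP([0,1],|Y|)$. Its states are the constant maps with value in $Y^0$, and its execution paths from $\alpha$ to $\beta$ are the transposes of the continuous maps $[0,1]\to\P^1_{\alpha,\beta}Y$. Both objects come with evaluations $\ev_0,\ev_1$, and
\begin{equation}\label{cotensor}
\RM(Y^I)\iso(\RM Y)^I.
\end{equation}

\begin{thm}\label{models}
Let $r\in\{q,m,h\}$. Each of the categories $\PFlow$ and $\PdTop$ has a model structure, the {\rm r-model structure}, in which a map is
\begin{itemize}[leftmargin=*]
\item a fibration if it induces r-fibrations on all the spaces $\P^1_{\alpha,\beta}$;
\item a weak equivalence if it is bijective on states and induces r-weak equivalences on all the spaces $\P^1_{\alpha,\beta}$.
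\end{itemize}
All objects are fibrant.
\end{thm}

\begin{proof}
For $\cG$ and $\cM$, see \cite{QHM,Regular,Directed}. Their method works in general. It uses the following result of \cite{HKRS,GKR}, in the form of \cite[Theorem~2.1]{QHM}. Let $U$ be a right adjoint between locally presentable categories, whose target has an accessible model structure with all objects fibrant. Suppose that the diagonals of the source have a functorial factorization which $U$ sends to a weak equivalence followed by a fibration. Then the source has a model structure whose fibrations and weak equivalences are detected by $U$.

Take for $U$ the functor recording the states and the spaces $\P^1_{\alpha,\beta}$. Its target is the category of topological graphs, with the r-model structure of \cite[Section~5]{QHM}. For Moore flows, the left adjoint freely attaches families of execution paths of length $1$ to a set of states. For multipointed $d$-spaces, compose it with $\LM$. The objects $X^I$ and $Y^I$ give the required factorizations.

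The category $\PFlow$ is locally presentable by \cite[Theorem~6.11]{Moore1}. The category $\PdTop$ is bicomplete, being topological over the category of pairs $(|Y|,Y^0)$. Its objects $([0,1],\varnothing,\varnothing)$, $(\{0\},\{0\},\varnothing)$ and $([0,1],\{0,1\},\cP(1,1))$ corepresent the sets of continuous paths, of states and of execution paths. So they form a strong generator. They are $\kappa$-presentable whenever $[0,1]$ is $\kappa$-presentable in $\Top$, because the states and execution paths of a filtered colimit are the images of those of its terms. We conclude by \cite[Theorem~1.20]{AR}.
\end{proof}

Flows have three model structures defined in the same way \cite[Theorem~7.4]{QHM}. A trivial h-fibration is a trivial m-fibration, and a trivial m-fibration is a trivial q-fibration. This gives, in all these categories, the implications
\[
\text{q-cofibrant}\ \Longrightarrow\ \text{m-cofibrant}\ \Longrightarrow\ \text{h-cofibrant}.
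\]
By definition, $\RM$ preserves and reflects fibrations and weak equivalences. In particular, it is a right Quillen functor.

\section{The counit of the adjunction}\label{sec-counit}

\begin{lem}\label{epi}
Let $f:X\to\RM Y$ be a map of Moore flows which is injective on states. Then $\eta_X$ is bijective on states and surjective on execution paths. If $f$ has a left inverse, then $\eta_X$ is an isomorphism.
\end{lem}

\begin{proof}
The map $f$ factors through $\eta_X$, so $\eta_X$ is injective on states. It is surjective on states by the construction of $\LM X$. Hence $\eta_X(x)$ and $\eta_X(y)$ are composable only if $x$ and $y$ are. The set $\eta_X(\P^1X)$ is therefore already closed under normalized composition and reparametrization, so it is the set of all execution paths of $\LM X$. In particular, $\eta_X$ is an epimorphism. If $f$ has a left inverse, so does $\eta_X$, and an epimorphism with a left inverse is an isomorphism.
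\end{proof}

\begin{thm}\label{counit}
For every multipointed $d$-space $Y$, the maps $\eta_{\RM Y}$ and $\RM\varepsilon_Y$ are inverse isomorphisms. If $Y$ is h-cofibrant, then $\varepsilon_Y$ is an isomorphism.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{epi}, applied to the identity of $\RM Y$, and from the triangle identity. It shows that $\varepsilon_Y$ is a trivial h-fibration. If $Y$ is h-cofibrant, $\varepsilon_Y$ thus has a section $s$, and necessarily $\RM s=\eta_{\RM Y}$. The transpose of $s\varepsilon_Y$ is $\RM s\circ\RM\varepsilon_Y\circ\eta_{\RM Y}=\eta_{\RM Y}$, which is also the transpose of the identity. So $s\varepsilon_Y=\id$.
\end{proof}

\section{The configuration space of a Moore flow}\label{sec-conf}

In this section, $X$ is an arbitrary Moore flow.

\begin{nota}
For $x\in\P^\ell X$, let $\lambda(x)=\ell$ and $\overline{x}=x\mu_\ell^{-1}\in\P^1X$. Let $\P^*_{\alpha,\beta}X$ be the set of execution paths of all lengths from $\alpha$ to $\beta$. We topologize it so that $x\mapsto(\lambda(x),\overline x)$ is a homeomorphism onto $\pos\times\P^1_{\alpha,\beta}X$. Let
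\[
X_+=X^0\sqcup\P^*X,
\]
where $X^0$ is discrete. We regard each state as an identity of length $0$, so that $X_+$ is the space of morphisms of a category.
\end{nota}

The composable pairs form an open and closed subset of $X_+\times X_+$. The composition is continuous on this subset, because
\[
\overline{x*y}=(\overline x*\overline y)(\mu_{\lambda(x)}\ot\mu_{\lambda(y)})\mu^{-1}_{\lambda(x)+\lambda(y)}
\]
for $x,y\in\P^*X$. Let $\ul x=(x_1,\dots,x_n)$ be a \textit{composable sequence}: this means that $n\geq1$ and $x_i\in\P^*_{\alpha_{i-1},\alpha_i}X$. We write $x_{j,k}=x_{j+1}*\dots*x_k$ for $0\leq j<k\leq n$, and $x_{k,k}=\alpha_k$.

\begin{defn}
A \textit{configuration} is either a state, or a composable sequence of \textit{labels} $x_1,\dots,x_n$ together with \textit{positions} $1>a_1>\dots>a_n>0$. Its \textit{support} is the set of its positions, which is empty for a state. The set of configurations is denoted by $|\B X|$.
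\end{defn}

More generally, a composable sequence $\ul x$ and numbers $1\geq a_1\geq\dots\geq a_n\geq0$ define a configuration $c=[\ul x;\ul a]$. One composes the labels which have the same position, and deletes those at $0$ or $1$. If nothing remains, $c$ is the state $\alpha_k$, where $k$ is the number of $a_i$ equal to $1$.

Let $N(a)$ be the number of indices $i$ with $a_i>a$. For $0<a\leq b<1$ outside $\supp c$, the \textit{window}
\[
w_{a,b}(c)=x_{N(b),N(a)}\in X_+
\]
depends only on $c$. (When $c$ is a state, $w_{a,b}(c)=c$.) The window is a state if and only if $\supp c$ misses $[a,b]$. A configuration is determined by its windows $w_{a,b}$ with $a$ and $b$ outside any given finite set.

Let $O_{a,b}$ be the set of configurations whose support contains neither $a$ nor $b$. Take the coarsest topology for which all the $O_{a,b}$ are open and all the maps $w_{a,b}:O_{a,b}\to X_+$ are continuous, and give $|\B X|$ its $\Delta$-kelleyfication. For $0<a\leq b<1$, the configurations whose support misses $[a,b]$ form the open set $w_{a,b}^{-1}(X^0)$. The set of states is closed, since its complement is the union of the sets $w_{a,b}^{-1}(\P^*X)$. If $X_+$ has unique sequential limits, then two limits of a sequence of configurations have the same windows outside their supports, so they are equal. Hence $|\B X|$ belongs to $\Top$ for both choices of $\Top$.

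\begin{lem}\label{criterion}
Let $Z\in\Top$ and let $f:Z\to|\B X|$ be a set map. Suppose that for every $z_0\in Z$ there is a finite set $S$ such that, for all $a<b$ in $\oi\setminus S$, the map $w_{a,b}f$ is defined and continuous near $z_0$. Then $f$ is continuous.
\end{lem}

\begin{proof}
Let $f(z_0)\in O_{a,b}$. Choose $a'<a<a''$ and $b'<b<b''$ in $\oi\setminus S$ such that $\supp f(z_0)$ misses $[a',a'']$ and $[b',b'']$. The maps $w_{a',a''}f$ and $w_{b',b''}f$ send $z_0$ into the open set $X^0$, so they do the same near $z_0$. Thus, near $z_0$, the support of $f(z)$ misses both intervals. There we have $f(z)\in O_{a,b}$, and $w_{a,b}f=w_{a',b''}f$ is continuous.
\end{proof}

\begin{defn}
A \textit{presentation} of length $\ell$ consists of a composable sequence $\ul x$ and of maps $u_1\geq\dots\geq u_n$ in $\cM(\ell,1)$ such that the map
\[
\phi=\sum_{i=1}^n\lambda(x_i)\,u_i
\]
belongs to $\cP(\ell,\lambda(x_{0,n}))$. It \textit{presents} the path $t\mapsto[\ul x;u_1(t),\dots,u_n(t)]$ from $\alpha_0$ to $\alpha_n$.
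\end{defn}

This path is continuous by Lemma~\ref{criterion}. Precomposing all the $u_i$ with a map $\psi$ of $\cP$ presents the reparametrized path, and replaces $\phi$ by $\phi\psi$. Given presentations $(\ul x,\ul u)$ and $(\ul x',\ul u')$ of two composable paths, concatenate $\ul x$ and $\ul x'$, extend the $u_i$ by $1$ on the right, and extend the translates of the $u'_j$ by $0$ on the left. This presents the Moore composition, with $\phi\ot\phi'$ in place of $\phi$.

We therefore obtain a multipointed $d$-space $\B X$, with set of states $X^0$, for which $\P^\ell\B X$ is the set of paths having a presentation of length $\ell$. It is functorial in $X$, by acting on the labels.

A path may have many presentations, and nearby paths may have presentations with very different numbers of labels. The next lemma deals with both difficulties.

\begin{lem}\label{flux}
Let $0<a<1$. Consider the open set of pairs $(\gamma,t)\in\P^1_{\alpha,\beta}\B X\times[0,1]$ such that $a\notin\supp\gamma(t)$. Given a presentation $(\ul x,\ul u)$ of $\gamma$, let $N$ be the number of indices $i$ with $u_i(t)>a$, and set
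\[
\past_a(\gamma,t)=x_{0,N},\qquad\fut_a(\gamma,t)=x_{N,n}.
\]
These elements of $X_+$ do not depend on the presentation, and they are continuous in $(\gamma,t)$.
\end{lem}

\begin{proof}
For a compact interval $J\subset[0,1]$, let $V(J,a)$ be the open set of paths $\gamma$ such that $\gamma(J)\subset O_{a,a}$. For any presentation of a path of $V(J,a)$, the number $N$ is constant on $J$, by the intermediate value theorem. It therefore suffices to prove the following claim, in which $t$ is fixed.

\textit{If $a\notin\supp\gamma_0(t)$, there are an open neighborhood $V\subset V(\{t\},a)$ of $\gamma_0$ and a continuous map $f:V\to X_+$ such that $\past_a(\gamma,t)=f(\gamma)$ for every $\gamma\in V$ and every presentation of $\gamma$. The same holds for $\fut_a$.}

Fix a presentation $(\ul x,\ul u)$ of $\gamma_0$. We argue for all $(t,a)$, by induction on the corresponding number $N$. If $N=0$, take $V=V([0,t],a)$ and $f=\alpha$. If $N>0$, choose $t'\leq t$ with $a<u_N(t')<1$. For $s\in[t',t]$, we have $u_i(s)\geq u_N(t')>a$ if $i\leq N$, and $u_i(s)\leq u_i(t)<a$ if $i>N$. So $\gamma_0\in V([t',t],a)$. Choose $b\notin\supp\gamma_0(t')$ with $u_N(t')<b<1$. Fewer than $N$ indices satisfy $u_i(t')>b$, so the induction hypothesis at $(t',b)$ provides $V'$ and $f'$. For every presentation of a path $\gamma\in V'\cap V([t',t],a)$, we have
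\[
\past_a(\gamma,t)=\past_a(\gamma,t')=f'(\gamma)*w_{a,b}(\gamma(t')),
\]
and the right-hand side is continuous in $\gamma$.

For $\fut_a$, use induction on $n-N$. If $N=n$, take $V([t,1],a)$ and $f=\beta$. Otherwise choose $t'\geq t$ with $0<u_{N+1}(t')<a$, then $b\notin\supp\gamma_0(t')$ with $0<b<u_{N+1}(t')$. As above, near $\gamma_0$ we have $\fut_a(\gamma,t)=w_{b,a}(\gamma(t'))*\fut_b(\gamma,t')$.
\end{proof}

\begin{prop}\label{pi-phi}
For $\gamma\in\P^\ell\B X$ with presentation $(\ul x,\ul u)$, the elements
\[
\pi(\gamma)=x_{0,n}\qquad\text{and}\qquad\phi_\gamma=\sum_i\lambda(x_i)u_i
\]
depend only on $\gamma$. They satisfy
\[
\pi(\gamma\psi)=\pi(\gamma),\quad\phi_{\gamma\psi}=\phi_\gamma\psi,\quad
\pi(\gamma*\gamma')=\pi(\gamma)*\pi(\gamma'),\quad\phi_{\gamma*\gamma'}=\phi_\gamma\ot\phi_{\gamma'}.
\]
On $\P^1\B X$, the maps $\gamma\mapsto\pi(\gamma)\in\P^*X$ and $\gamma\mapsto v_\gamma=\phi_\gamma/\lambda(\pi(\gamma))\in\cP(1,1)$ are continuous.
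\end{prop}

\begin{proof}
The four formulas come from the operations on presentations described above. For the other assertions we may assume that $\ell=1$. Since $\pi(\gamma)=\past_{1/2}(\gamma,1)$, the map $\pi$ is well defined and continuous.

Fix $(\gamma_0,t_0)$ and $\delta>0$. Choose a subdivision $0=a_0<a_1<\dots<a_{m+1}=1$ of mesh at most $\delta$ which avoids $\supp\gamma_0(t_0)$. Near $(\gamma_0,t_0)$, the function
\[
\Sigma(\gamma,t)=\sum_{j=1}^m(a_j-a_{j-1})\,\lambda(\past_{a_j}(\gamma,t))
\]
is defined and continuous. For any presentation of $\gamma$, it equals $\sum_i\lambda(x_i)u'_i$, where $u'_i$ is the largest $a_j$ smaller than $u_i(t)$, or $0$ if $u_i(t)=0$. So it differs from $\sum_i\lambda(x_i)u_i(t)$ by at most $\delta\,\lambda(\pi(\gamma))$. As $\delta$ is arbitrary, $\phi_\gamma(t)$ is independent of the presentation and is continuous in $(\gamma,t)$.
\end{proof}

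By Proposition~\ref{pi-phi}, the formula $p(\gamma)=\pi(\gamma)\phi_\gamma$ defines a natural map of Moore flows
\[
p:\RM\B X\longrightarrow X
\]
which is the identity on states. In length $1$, it is the continuous map $\gamma\mapsto\overline{\pi(\gamma)}\,v_\gamma$.

\begin{thm}\label{bar}
For every Moore flow $X$, the map $p$ is a weak equivalence of the h-model structure.
\end{thm}

\begin{proof}
Fix two states $\alpha,\beta$, and define
\[
j:\P^*_{\alpha,\beta}X\times\cP(1,1)\longrightarrow\P^1_{\alpha,\beta}\B X,\qquad j(x,v)(t)=[x;v(t)].
\]
This map is continuous by Lemma~\ref{criterion}, since the windows of $[x;v(t)]$ are locally equal to $x$, $\alpha$ or $\beta$. We have $pj(x,v)=\overline x\,v$. Since $\cP(1,1)$ contracts onto the identity, $pj$ is homotopic to the projection
\[
\pos\times\P^1_{\alpha,\beta}X\times\cP(1,1)\longrightarrow\P^1_{\alpha,\beta}X,
\]
which is a homotopy equivalence. It remains to see that $j$ is a homotopy equivalence. The continuous map $\rho(\gamma)=(\pi(\gamma),v_\gamma)$ satisfies $\rho j=\id$. We construct a homotopy from the identity to $j\rho$.

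\step{The homotopy} Choose a presentation $(\ul x,\ul u)$ of each $\gamma$. For $s\in[0,1]$, replace $u_i$ by $(1-s)u_i+sv_\gamma$. This does not change $\sum_i\lambda(x_i)u_i$, so it gives a presentation of an execution path $\gamma_s$. This path is $\gamma$ for $s=0$ and $j\rho(\gamma)$ for $s=1$. We check that $(\gamma,s,t)\mapsto\gamma_s(t)$ satisfies the hypothesis of Lemma~\ref{criterion} at a given point $(\gamma^\circ,s^\circ,t^\circ)$.

\step{Location of the labels} The labels of $\gamma_s(t)$ are at the positions $\theta(u_i(t))$, where
\[
\theta(y)=(1-s)y+s\,v_\gamma(t).
\]
The nondecreasing affine map $\theta$ depends continuously on $(\gamma,s,t)$. Let $\theta^\circ$ be its value at the given point, and let $S=\theta^\circ(\supp\gamma^\circ(t^\circ)\cup\{0,1\})$. Each $a\in\oi\setminus S$ is of one of three types.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $a<\theta^\circ(0)$. Near the given point, $\theta(u_i(t))>a$ for all $i$.
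\item $a>\theta^\circ(1)$. Near the given point, $\theta(u_i(t))<a$ for all $i$.
\item $s^\circ<1$ and $a=\theta^\circ(a^*)$, with $a^*\in\oi\setminus\supp\gamma^\circ(t^\circ)$. Choose $a'<a^*<a''$ in $\oi$ such that $\supp\gamma^\circ(t^\circ)$ misses $[a',a'']$. Near the given point, $\supp\gamma(t)$ misses $[a',a'']$ and $\theta(a')<a<\theta(a'')$. So $\theta(u_i(t))>a$ if $u_i(t)>a^*$, and $\theta(u_i(t))<a$ otherwise.
\end{enumerate}

\step{Continuity} Let $a<b$ in $\oi\setminus S$. Near the given point, the window $w_{a,b}(\gamma_s(t))$ is defined, and its value is read off from the types of $a$ and $b$:
\[
\begin{array}{c|ccc}
& b\text{ of type (i)} & b\text{ of type (iii)} & b\text{ of type (ii)}\\ \hline
a\text{ of type (i)} & \beta & \fut_{b^*}(\gamma,t) & \pi(\gamma)\\
a\text{ of type (iii)} & & w_{a^*,b^*}(\gamma(t)) & \past_{a^*}(\gamma,t)\\
a\text{ of type (ii)} & & & \alpha
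\end{array}
\]
All these maps are continuous by Lemma~\ref{flux}. By cartesian closedness, $(\gamma,s)\mapsto\gamma_s$ is the required homotopy.
\end{proof}

We end with an invariant needed in Section~\ref{sec-unit}. A function $\nu$ with integer values is \textit{upper semicontinuous} if every point $z$ has a neighborhood on which $\nu\leq\nu(z)$.

\begin{lem}\label{nu}
For an execution path $\gamma$ of $\B X$, let $\nu(\gamma)$ be the number of connected components of $\{t\mid\gamma(t)\notin X^0\}$. Then $\nu(\gamma)$ is a positive integer, $\nu(\gamma\psi)=\nu(\gamma)$ and $\nu(\gamma*\gamma')=\nu(\gamma)+\nu(\gamma')$. The function $\nu$ is upper semicontinuous on $\P^1\B X$.
\end{lem}

\begin{proof}
The set in question is the union of the nonempty open intervals $u_i^{-1}(\oi)$, so only the last assertion needs a proof. Let $J_1,\dots,J_m$ be the components for $\gamma_0$. They cover the compact set $\{t\mid 1/2\in\supp\gamma_0(t)\}$. Choose compact intervals $K_j\subset J_j$ whose interiors still cover it, and let $K_0$ be the complement of these interiors in $[0,1]$. The conditions
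\[
\gamma(K_0)\subset O_{1/2,1/2},\qquad\gamma(K_j)\cap X^0=\varnothing\quad(1\leq j\leq m)
\]
define an open neighborhood of $\gamma_0$. For $\gamma$ in this neighborhood, each component contains one of the intervals $u_i^{-1}(\oi)$, hence a time $t$ with $1/2\in\supp\gamma(t)$. So it meets some $K_j$ with $j\geq1$, and then contains it. Thus $\nu(\gamma)\leq m$.
\end{proof}

\section{The Quillen equivalences}\label{sec-quillen}

\begin{prop}\label{sigma}
Let $X$ be an h-cofibrant Moore flow. There are maps $\sigma:X\to\RM\B X$ and $H:X\to X^I$, equal to the identity on states, such that $\ev_0H=p\sigma$ and $\ev_1H=\id_X$.
\end{prop}

\begin{proof}
Let $E$ be the pullback of $p$ along $\ev_0:X^I\to X$. On each space of execution paths, $\ev_1:E\to X$ is the mapping path fibration of $p$. By Theorem~\ref{bar}, it is a trivial h-fibration. The two components of a section are $\sigma$ and $H$.
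\end{proof}

\begin{thm}\label{unit-weak}
For every h-cofibrant Moore flow $X$, the unit $\eta=\eta_X$ is a weak equivalence of the h-model structure.
\end{thm}

\begin{proof}
By Lemma~\ref{epi} applied to $\sigma$, the map $\eta$ is bijective on states and is an epimorphism. Since $\sigma$ factors through $\eta$, there is a map $g:\RM\LM X\to X$ with $g\eta=p\sigma$. So $H$ is a homotopy from $g\eta$ to the identity.

By \eqref{cotensor}, the target of $\eta^IH:X\to(\RM\LM X)^I$ is in the image of $\RM$. Hence $\eta^IH=K\eta$ for some map $K:\RM\LM X\to(\RM\LM X)^I$. We obtain $\ev_0K\eta=\eta g\eta$ and $\ev_1K\eta=\eta$. After cancelling the epimorphism $\eta$, we see that $K$ is a homotopy from $\eta g$ to the identity. So $\eta$ and $g$ induce inverse homotopy equivalences on all spaces of execution paths.
\end{proof}

\begin{thm}\label{quillen}
For $r\in\{q,m,h\}$, the adjunction $\LM\dashv\RM$ is a Quillen equivalence between the r-model structures. The functor $\B$ preserves r-weak equivalences and induces an inverse of $\RM$ on the homotopy categories.
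\end{thm}

\begin{proof}
All objects are fibrant, and $\RM$ reflects r-weak equivalences. An r-cofibrant object is h-cofibrant, and an h-weak equivalence is an r-weak equivalence. So the first assertion follows from Theorem~\ref{unit-weak} and \cite[Corollary~1.3.16]{Hovey}. The second one follows from the natural weak equivalence $p$ and the two-out-of-three property.
\end{proof}

In particular, the inverse up to homotopy of the categorization functor, defined in \cite[Section~8]{Moore2} by $T\mapsto\mathbb{M}^{\cG}_!((\moore T)^{cof})$, can be computed without any cofibrant replacement: it is $T\mapsto\B\moore T$.

\begin{rem}
For $k$-spaces, the Quillen equivalence of the q-model structures is obtained in \cite[Appendix~C]{Moore2} through $\Delta$-generated spaces, and it is observed there that no direct proof is known. Sections~\ref{sec-counit}--\ref{sec-quillen} provide one, with the $k$-ification in place of the $\Delta$-kelleyfication. Indeed, they use sequences only to check the $\Delta$-Hausdorff condition.
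\end{rem}

\section{Factorizations in cofibrant flows}\label{sec-fact}

For a flow $T$, let $\P^{(2)}T$ be the space of composable pairs of execution paths. It is open and closed in $\P T\times\P T$. If $\P T$ is $\Delta$-Hausdorff, a sequence of $\P^{(2)}T$ converges if and only if its two coordinates do (Lemma~\ref{prod}). We use this without further comment. An execution path is \textit{irreducible} if it is not a composite.

For a $\Delta$-Hausdorff space $D$, let $CD$ be the quotient of $\{*\}\sqcup(D\times[0,1])$ identifying $D\times\{0\}$ with $*$. It is contractible, it is $\Delta$-Hausdorff by Lemma~\ref{quot}(2), and the map $\iota:D\to CD$, $d\mapsto[d,1]$, is a closed embedding.

\begin{lem}\label{cone}
Let $T$ be an h-cofibrant flow and let $D$ be a $\Delta$-Hausdorff space of $\Top$. Let $b:\P^{(2)}T\to D$ be a continuous map such that $b(x*y,z)=b(x,y*z)$ for all composable triples. Then there is a continuous map $\chi:\P T\to CD$ such that $\chi(x*y)=\iota b(x,y)$.
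\end{lem}

\begin{proof}
Define a flow $E$ by $E^0=T^0$, $\P_{\alpha,\beta}E=\P_{\alpha,\beta}T\times CD$ and
\[
(x,c)*(y,c')=(x*y,\iota b(x,y)).
\]
The hypothesis on $b$ says that this law is associative. The projection $E\to T$ is a trivial h-fibration because $CD$ is contractible. So it has a section $x\mapsto(x,\chi(x))$, and the compatibility of this section with composition is the required equality.
\end{proof}

\begin{thm}\label{fact}
Let $T$ be an h-cofibrant flow such that $\P T$ is $\Delta$-Hausdorff. Suppose that there is an upper semicontinuous function $\nu:\P T\to\{1,2,\dots\}$ with $\nu(x*y)=\nu(x)+\nu(y)$. Then:
\begin{enumerate}[leftmargin=*]
\item Every execution path is in a unique way a composite of irreducible execution paths.
\item If $(x_k*y_k)_{k\geq0}$ converges, then $(x_k,y_k)_{k\geq0}$ has a convergent subsequence.
\end{enumerate}
\end{thm}

\begin{proof}
Factorizations into irreducible paths exist by induction on $\nu$. Let $(1_n)$ be assertion (1) for the paths with $\nu\leq n$. Let $(2_n)$ be assertion (2) for the sequences with $\nu(x_k*y_k)\leq n$ for all $k$. Since $\nu$ is bounded on a convergent sequence, it suffices to prove $(1_n)$ and $(2_n)$ for all $n$. They are trivial for $n=1$. Assume them for $n$, and write $\fac(x)$ for the word of irreducible factors of $x$ when $\nu(x)\leq n$.

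\step{An equivalence relation} On $\P^{(2)}T$, set $(x,y)\sim(x',y')$ if $x*y=x'*y'$ and if moreover
\[
\nu(x*y)>n+1\qquad\text{or}\qquad\fac(x)\fac(y)=\fac(x')\fac(y').
\]
This makes sense because $\nu(x*y)\leq n+1$ implies that $\nu\leq n$ on the four paths. By $(1_n)$, we have $(x*y,z)\sim(x,y*z)$. If $(x,y)\sim(x',y')$ and $\nu(x*y)\leq n+1$, then either the two pairs are equal or, up to exchanging them, there is a path $z$ with
\begin{equation}\label{shift}
x'=x*z,\qquad y=z*y'.
\end{equation}

\step{The relation is sequentially closed} Let $(x_k,y_k)\sim(x'_k,y'_k)$ converge to $(x,y)$ and $(x',y')$ respectively. Then $x*y=x'*y'$. We may assume that $\nu(x*y)\leq n+1$, and hence, by semicontinuity, that $\nu(x_k*y_k)\leq n+1$ for all $k$. After extraction and up to symmetry, either the two pairs are equal for all $k$, or $x'_k=x_k*z_k$ and $y_k=z_k*y'_k$ for all $k$. In the first case the limits are equal. In the second case $\nu(x'_k)\leq n$, so by $(2_n)$ the sequence $(z_k)$ converges to some $z$ after extraction. Then \eqref{shift} holds, and so $(x,y)\sim(x',y')$.

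By Lemma~\ref{quot}(2), the quotient $D=\P^{(2)}T/{\sim}$ is $\Delta$-Hausdorff. Let $b$ be the quotient map, and let $\chi$ be given by Lemma~\ref{cone}.

\step{Uniqueness of the factorization} If $x*y=x'*y'$, then $\iota b(x,y)=\chi(x*y)=\iota b(x',y')$, so $(x,y)\sim(x',y')$. Every factorization of a path with $\nu=n+1$ which is not irreducible has the form $\fac(x)\fac(y)$. This proves $(1_{n+1})$.

\step{Extraction} Let $(x_k*y_k)$ converge, with $\nu(x_k*y_k)\leq n+1$. Then $\iota b(x_k,y_k)=\chi(x_k*y_k)$ converges in $CD$, so $b(x_k,y_k)$ converges in $D$. By Lemma~\ref{quot}(1), after extraction $(x_k,y_k)\sim(x'_k,y'_k)$ for a convergent sequence $(x'_k,y'_k)$. After another extraction, one of the following holds for all $k$.
\begin{itemize}[leftmargin=*]
\item The two pairs are equal. There is nothing to prove.
\item $x'_k=x_k*z_k$ and $y_k=z_k*y'_k$. By $(2_n)$, the sequences $(x_k)$ and $(z_k)$ converge after extraction, and then so does $(y_k)$.
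\item $x_k=x'_k*z_k$ and $y'_k=z_k*y_k$. By $(2_n)$, the sequences $(z_k)$ and $(y_k)$ converge after extraction, and then so does $(x_k)$.
\end{itemize}
This proves $(2_{n+1})$.
\end{proof}

\section{The unit of the adjunction on cofibrant objects}\label{sec-unit}

In this section, $\cP$ is a groupoid and $X$ is an h-cofibrant Moore flow. The inversion of $\cP(1,1)$ is continuous, because it is continuous for the uniform topology.

Fix $\sigma:X\to\RM\B X$ as in Proposition~\ref{sigma}. For an execution path $x$ of $X$, let
\[
\tau(x)=\phi_{\sigma(x)},\qquad\nat(x)=x\,\tau(x)^{-1}.
\]
Call $x$ \textit{natural} if $\tau(x)$ is an identity. By Proposition~\ref{pi-phi}, we have $\tau(x\psi)=\tau(x)\psi$ and $\tau(x*y)=\tau(x)\ot\tau(y)$. Hence $\nat(x)$ is natural, and
\[
\nat(x\psi)=\nat(x),\qquad\nat(x*y)=\nat(x)*\nat(y).
\]
For $x\in\P^1X$, the path $\nat(x)$ has length $\lambda(\pi(\sigma(x)))$, and $\overline{\nat(x)}=x\,v_{\sigma(x)}^{-1}$. So $\nat$ is a continuous retraction of $\P^*X$ onto the set of natural paths.

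The natural paths thus form a flow $T$ with $T^0=X^0$, and $\nat:X\to\moore T$ is a map of Moore flows. The same formulas give inverse homeomorphisms
\begin{equation}\label{split}
\P^1X\iso\P T\times\cP(1,1),\qquad x\mapsto(\nat(x),v_{\sigma(x)}),\qquad(y,v)\mapsto\overline y\,v.
\end{equation}

\begin{prop}\label{T-cof}
If $X$ is r-cofibrant, so is $T$. The space $\P T$ is $\Delta$-Hausdorff if $\P^1X$ is $\Delta$-Hausdorff or if $X$ is q-cofibrant.
\end{prop}

\begin{proof}
Let $E\to T$ be a trivial r-fibration of flows. Then $\moore E\to\moore T$ is a trivial r-fibration, so $\nat$ lifts to a map $f:X\to\moore E$. The actions on $\moore E$ are trivial, so $f(y)=f(\overline y)$, and $f$ is continuous on $\P^*X$. Its restriction to the natural paths is a section of $E\to T$. Hence $T$ is a retract of an r-cofibrant replacement of itself.

If $\P^1X$ is $\Delta$-Hausdorff, so is $\P T\subset\pos\times\P^1X$. If $X$ is q-cofibrant, so is $T$, and the space of execution paths of a q-cofibrant flow is q-cofibrant \cite[Section~8]{QHM}, hence $\Delta$-Hausdorff.
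\end{proof}

Assume from now on that $\P T$ is $\Delta$-Hausdorff. By Lemma~\ref{nu}, the function $\nu(y)=\nu(\sigma(y))=\nu(\sigma(\overline y))$ is additive and upper semicontinuous on $\P T$. So Theorem~\ref{fact} applies to $T$. Its second assertion remains true in $T_+=X^0\sqcup\P T\subset X_+$. Indeed, if one of the two factors is a state for all $k$, then the other one converges and this state is eventually constant.

We now build a multipointed $d$-space $Y$ such that $X\iso\RM Y$. Let $|Y|$ be the set of pairs $(z,s)$ where either $z$ is a state and $s=0$, or $z\in\P T$ is irreducible and $0<s<\lambda(z)$. We identify a state $\alpha$ with $(\alpha,0)$. For $y\in T_+$, define a set map $\widehat y:[0,\lambda(y)]\to|Y|$ as follows.
\begin{itemize}[leftmargin=*]
\item For a state $\alpha$, let $\widehat\alpha(0)=\alpha$.
\item For $z$ irreducible from $\alpha$ to $\beta$, let $\widehat z(0)=\alpha$, $\widehat z(\lambda(z))=\beta$, and $\widehat z(s)=(z,s)$ otherwise.
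\item For $y=z_1*\dots*z_m$ with all $z_i$ irreducible, let $\widehat y=\widehat{z_1}*\dots*\widehat{z_m}$.
\end{itemize}
This is well defined by Theorem~\ref{fact}(1), and $\widehat{y*y'}=\widehat y*\widehat{y'}$. Give $|Y|$ the quotient topology for the surjection
\[
Q:T_+\times[0,1]\longrightarrow|Y|,\qquad Q(y,t)=\widehat y(t\lambda(y)).
\]

\begin{lem}\label{Y}
The space $|Y|$ is $\Delta$-Hausdorff. If $(z_k,s_k)$ converges in $|Y|$, then $(z_k)$ has a subsequence converging in $T_+$.
\end{lem}

\begin{proof}
Let $(y_k,t_k)$ converge to $(y,t)$, and let $Q(y_k,t_k)=(z_k,s_k)$. By the definition of $Q$, there are $y'_k,y''_k\in T_+$ with
\[
y_k=y'_k*z_k*y''_k,\qquad t_k\lambda(y_k)=\lambda(y'_k)+s_k.
\]
Apply Theorem~\ref{fact}(2) twice. After extraction, $y'_k$, $z_k$ and $y''_k$ converge to some $y'$, $z$ and $y''$. Then $s_k$ converges to some $s\in[0,\lambda(z)]$. We have $y=y'*z*y''$ and $t\lambda(y)=\lambda(y')+s$, so that $Q(y,t)=\widehat z(s)$.

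Suppose that a second convergent sequence has the same image under $Q$. Repeat the argument for it, along the subsequence already extracted. By uniqueness of the limits of $(z_k)$ and $(s_k)$, its limit is also sent to $\widehat z(s)$. So $|Y|$ is $\Delta$-Hausdorff by Lemma~\ref{quot}(2). The last assertion follows from Lemma~\ref{quot}(1) and the first paragraph.
\end{proof}

Let $Y$ be the multipointed $d$-space with underlying space $|Y|$, set of states $X^0$, and execution paths $\widehat y\phi$ for $y\in\P T$ and $\phi\in\cP(1,\lambda(y))$. The formula
\[
f(x)=\widehat{\nat(x)}\circ\tau(x)
\]
defines a map of Moore flows $f:X\to\RM Y$ which is the identity on states. In the coordinates \eqref{split}, it is the continuous map $(y,v)\mapsto Q(y,v(-))$.

\begin{prop}\label{f-iso}
The map $f$ is an isomorphism.
\end{prop}

\begin{proof}
It is surjective by the definition of $Y$. It is injective because $Q(y,v(-))$ determines $(y,v)$: the times at which this path is at a state cut it into finitely many pieces, its first coordinate on these pieces lists the irreducible factors of $y$, and its second coordinate then gives $v$. It remains to prove that $y$ and $v$ are continuous functions of $\gamma=Q(y,v(-))\in\P^1Y$.

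\step{Continuity of $v$} Define $g:|Y|\to|\B X|$ to be the identity on states and $g(z,s)=\sigma(z)(s)$ elsewhere. Since $\sigma$ preserves composition, $g\widehat y=\sigma(y)$ for all $y\in\P T$. So $gQ(y,t)=\sigma(\overline y)(t)$, which shows that $g$ is continuous. Moreover $g\circ f(x)=\sigma(x)$. Thus $\gamma\mapsto g\gamma$ is a continuous map $\P^1Y\to\P^1\B X$, and
\[
v=v_{g\gamma},\qquad\nu(y)=\nu(g\gamma).
\]
By Proposition~\ref{pi-phi}, $v$ is continuous.

\step{Continuity of $y$} Let $\gamma_k=Q(y_k,v_k(-))$ converge to $\gamma=Q(y,v(-))$. Since $\P^1Y$ is sequential, it suffices to show that, for any such sequence, $(y_k)$ converges to $y$ after extraction. By Lemma~\ref{nu}, the integers $\nu(y_k)=\nu(g\gamma_k)$ are bounded. So, after extraction, $y_k=z_k^1*\dots*z_k^m$ with $m$ fixed and all factors irreducible. Choose $t_k^i\in[0,1]$ such that
\[
\gamma_k(t_k^i)=(z_k^i,\lambda(z_k^i)/2).
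\]
After extraction, each sequence $(t_k^i)_k$ converges. The evaluation $\P^1Y\times[0,1]\to|Y|$ is continuous, so each sequence $(\gamma_k(t_k^i))_k$ converges. By Lemma~\ref{Y}, each sequence $(z_k^i)_k$ converges after extraction. Then $(y_k)$ converges to some $y'\in\P T$.

For every $t$, the sequence $\gamma_k(t)=Q(y_k,v_k(t))$ now converges both to $\gamma(t)$ and to $Q(y',v(t))$. Since $|Y|$ is $\Delta$-Hausdorff, $\gamma=Q(y',v(-))$. By injectivity, $y'=y$.
\end{proof}

Propositions~\ref{T-cof} and~\ref{f-iso}, together with Lemma~\ref{epi}, give the following theorem.

\begin{thm}\label{unit}
Suppose that $\cP$ is a groupoid. Let $X$ be a Moore flow which is either h-cofibrant with $\P^1X$ $\Delta$-Hausdorff, or q-cofibrant. Then $\eta_X$ is an isomorphism.
\end{thm}

We deduce an extension of \cite[Corollaries~7.4 and~7.5]{Moore2}.

\begin{cor}\label{equiv-cof}
Assume conditions (a) and (b) of Theorem~\ref{main}. Then $\LM\dashv\RM$ restricts to an equivalence between the categories of r-cofibrant objects. The functor $\RM$ preserves the r-cofibrations between r-cofibrant objects, and the pushouts of r-cofibrant objects along them.
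\end{cor}

\begin{proof}
Let $u:Y\to Y'$ be an r-cofibration such that $Y$ and $\RM Y$ are r-cofibrant. Factor $\RM u$ as an r-cofibration $i:\RM Y\to X$ followed by a trivial r-fibration. Then $X$ is r-cofibrant, so $\eta_X$ is an isomorphism. The transpose $\LM X\to Y'$ is therefore a trivial r-fibration. Identify $Y$ with $\LM\RM Y$ by Theorem~\ref{counit}. By the retract argument, $u$ is a retract of $\LM i$. So $\RM u$ is a retract of $\RM\LM i\iso i$, and is an r-cofibration.

Taking $Y=\varnothing$ shows that $\RM$ preserves r-cofibrant objects. The equivalence follows from Theorems~\ref{counit} and~\ref{unit}, and the first paragraph now applies to every r-cofibration between r-cofibrant objects. Finally, consider a span of r-cofibrant objects with one leg an r-cofibration. The pushout $X$ of its image under $\RM$ is r-cofibrant, $\LM X$ is the pushout of the span, and $X\iso\RM\LM X$.
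\end{proof}

\section{Two counterexamples}\label{sec-cex}

We show that conditions (a) and (b) of Theorem~\ref{main} are necessary. In each case we find a discontinuous map $\xi:[0,1]\to\P^\ell_{\alpha,\beta}X$ such that $\eta_X\xi$ is continuous. This prevents $\eta_X$ from being an isomorphism.

\begin{thm}\label{cex1}
If $\cP$ is not a groupoid, there is a q-cofibrant Moore flow whose unit is not an isomorphism. This holds for both choices of $\Top$, and in particular for $\cP=\cM$.
\end{thm}

\begin{proof}
There is a map $\psi\in\cP(1,1)$ with no inverse in $\cP$. Let $X$ be the Moore flow with states $0$ and $1$, freely generated by a path $e$ and a continuous family $(d_u)_{u\in[0,1]}$ in $\P^1_{0,1}X$, subject to $d_0=e\psi$. There are no composable paths, and $\P^\ell_{0,1}X$ is the mapping cylinder of the self-map $\phi\mapsto\psi\phi$ of $\cP(\ell,1)$. The class of $(\phi,u)$ in this cylinder is $d_u\phi$. The Moore flow $X$ is q-cofibrant: along a trivial q-fibration, first lift $e$, then lift the path $u\mapsto d_u$.

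\step{The family $\xi$} Choose increasing piecewise linear homeomorphisms $\psi_u$ of $[0,1]$, depending continuously on $0<u\leq1$ and converging uniformly to $\psi$ as $u\to0$. For instance, let $\psi_{1/n}$ be the piecewise linear interpolation of $(1-\frac1n)\psi+\frac1n\id$ at the multiples of $1/n$, and interpolate linearly in $u$. Let $\phi_u=\psi_u^{-1}\in\cP(1,1)$. Then $\psi\phi_u$ converges uniformly to the identity as $u\to0$. Set
\[
\xi(0)=e,\qquad\xi(u)=d_u\phi_u\quad(u>0).
\]

\step{The map $\xi$ is not continuous} The set $A=\{(\phi_u,u)\mid0<u\leq1\}$ is closed in $\cP(1,1)\times[0,1]$. Indeed, a limit point outside $A$ would have the form $(\phi,0)$ with $\psi\phi=\id$. Then $\phi$ would be injective, hence bijective, and would be an inverse of $\psi$ in $\cP$. Since $A$ misses $\cP(1,1)\times\{0\}$, its image in the mapping cylinder is closed. The preimage of this closed set under $\xi$ is $[0,1]\setminus\{0\}$.

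\step{The map $\eta_X\xi$ is continuous} The map $F(u,t)=\eta_X(d_u)(t)$ is continuous on $[0,1]^2$, and $F(0,t)=\eta_X(e)(\psi(t))$. For $u>0$, we have $\eta_X(\xi(u))(t)=F(u,\phi_u(t))$. It therefore suffices to consider a sequence $(u_k,t_k)\to(0,t)$ with all $u_k>0$. After extraction, $\phi_{u_k}(t_k)$ converges to some $t'$, and $\psi(t')=\lim\psi\phi_{u_k}(t_k)=t$. So $F(u_k,\phi_{u_k}(t_k))$ converges to $F(0,t')=\eta_X(e)(t)$, as required.
\end{proof}

\begin{thm}\label{cex2}
Let $\Top$ be the category of all $\Delta$-generated spaces. For every $\cP$, there is an m-cofibrant Moore flow whose unit is not an isomorphism.
\end{thm}

\begin{proof}
Let $W$ be obtained by gluing two copies of $[0,1]$ along the complement of $0$, and let $c_1,c_2:[0,1]\to W$ be the two open embeddings. The homotopy $(c_i(u),s)\mapsto c_i(\min(u+s,1))$ contracts $W$. Let $X$ be the Moore flow with states $0,1,2$, freely generated by three continuous families
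\[
a_w\in\P^1_{0,1}X,\qquad b_w\in\P^1_{1,2}X,\qquad d_{w,s}\in\P^2_{0,2}X\qquad(w\in W,\ s\in[0,1]),
\]
subject to $d_{w,0}=a_w*b_w$.

A trivial m-fibration induces surjective Hurewicz fibrations on the spaces of execution paths. The families $a$ and $b$ lift along it because $W$ is contractible. The family $d$ then lifts by the homotopy lifting property. So $X$ is m-cofibrant. Set
\[
\xi(0)=a_{c_1(0)}*b_{c_2(0)},\qquad\xi(u)=d_{c_1(u),u}=d_{c_2(u),u}\quad(u>0).
\]

\step{The map $\eta_X\xi$ is continuous} For all $u\in[0,1]$, including $u=0$, we have
\[
\eta_X(\xi(u))(t)=\begin{cases}\eta_X(d_{c_1(u),u})(t)&\text{if }0\leq t\leq1,\\ \eta_X(d_{c_2(u),u})(t)&\text{if }1\leq t\leq2.\end{cases}
\]
Both expressions are continuous in $(u,t)$.

\step{The map $\xi$ is not continuous} Let $Z$ be the mapping cylinder of the diagonal $W\to W\times W$, with $[w,0]=(w,w)$. Let $T$ be the flow with states $0,1,2$, with $\P_{0,1}T=\P_{1,2}T=W$ and $\P_{0,2}T=Z$, and with the inclusion $W\times W\subset Z$ as its composition law. There is a map $X\to\moore T$ sending $a_w$ and $b_w$ to $w$, and $d_{w,s}$ to $[w,s]$. The set
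\[
\big(c_1([0,1])\times c_2([0,1])\big)\cup\{[c_1(u),s]\mid0\leq s<u\leq1\}
\]
is open in $Z$, since its preimages in $W\times W$ and in $W\times[0,1]$ are open. It contains the image $(c_1(0),c_2(0))$ of $\xi(0)$, and it contains the image $[c_1(u),u]$ of $\xi(u)$ for no $u>0$.
\end{proof}

The Moore flow of Theorem~\ref{cex1} is r-cofibrant for all $r$, and that of Theorem~\ref{cex2} is r-cofibrant for $r\in\{m,h\}$. Together with Theorem~\ref{unit}, this proves Theorem~\ref{main}(3).

\appendix

\section{Sequences in \texorpdfstring{$\Delta$}{Delta}-generated spaces}\label{sec-seq}

The following facts are elementary. We include proofs for completeness.

\begin{lem}\label{quot}
Let $f:U\to V$ be a quotient map, with $U$ sequential.
\begin{enumerate}[leftmargin=*]
\item If the points of $V$ are closed, every convergent sequence of $V$ has a subsequence which is the image of a convergent sequence of $U$.
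\item Suppose that $f(u)=f(u')$ whenever $u_k\to u$, $u'_k\to u'$ and $f(u_k)=f(u'_k)$ for all $k$. Then $V$ has unique sequential limits.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v_k\to v$. If the sequence has a constant subsequence, we are done. Otherwise we may assume that $v$ does not belong to $A=\{v_k\mid k\geq0\}$. Then $A$ is not closed, so some sequence $(u_j)$ of $f^{-1}(A)$ converges to a point outside $f^{-1}(A)$. Write $f(u_j)=v_{k_j}$. The fibres of $f$ are closed, so no index is repeated infinitely often. Hence $(k_j)$ is increasing after extraction.

(2) Taking $(u'_k)$ constant shows that the fibres of $f$ are closed, so (1) applies. Given a convergent sequence $(v_k)$, we may thus assume that $v_k=f(u_k)$ with $u_k\to u$. We show that every limit $v$ of $(v_k)$ equals $f(u)$. If $v_k=v$ for infinitely many $k$, this holds because the fibres are closed. Otherwise we may assume that $v_k\neq v$ for all $k$, and it suffices to show that $K=\{v_k\mid k\geq0\}\cup\{f(u)\}$ is closed. Let $u'_j\to u'$ with $f(u'_j)\in K$. After extraction, either $f(u'_j)$ is constant, or $f(u'_j)=f(u_{k_j})$ with $(k_j)$ increasing. In both cases $f(u')\in K$.
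\end{proof}

\begin{lem}\label{prod}
Let $U$ and $V$ be $\Delta$-Hausdorff $\Delta$-generated spaces. If $u_k\to u$ in $U$ and $v_k\to v$ in $V$, then $(u_k,v_k)\to(u,v)$ in the product of $\Top$.
\end{lem}

\begin{proof}
Both spaces are quotients of sums of copies of $[0,1]$. By Lemma~\ref{quot}(1), every subsequence has, after extraction, the form $(c(t_k),c'(t'_k))$, where $c$ and $c'$ are continuous paths, $t_k\to t$ and $t'_k\to t'$. By uniqueness of limits, $c(t)=u$ and $c'(t')=v$. The map $c\times c':[0,1]^2\to U\times V$ is continuous for the product of $\Top$, so this subsequence converges to $(u,v)$.
\end{proof}

\end{document}
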